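\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\title{Counting occurrences of $132$ with arc diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A05, 05A15}

\begin{document}

\begin{abstract}
We give a short proof of the Mansour--Vainshtein recursion for the generating
function of permutations with exactly $r$ occurrences of $132$. Permutations
are drawn as systems of arcs on a line, and the recursion is obtained by filling
the gaps of one such system. The two conjectures posed by Mansour and Vainshtein
are proved as a by-product.
\end{abstract}

\maketitle

\section{Introduction}

Three entries $\pi(i),\pi(j),\pi(k)$ of a permutation $\pi\in S_n$ form an
\emph{occurrence} of $132$ if $i<j<k$ and $\pi(i)<\pi(k)<\pi(j)$. No other
pattern is considered below, so we speak simply of occurrences. Let $\psi_r(n)$
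count the permutations in $S_n$ with exactly $r$ occurrences, and put
$\Psi_r(x)=\sum_{n\geqslant0}\psi_r(n)x^n$.

Noonan and Zeilberger \cite{NZ} conjectured that $\psi_1(n)=\binom{2n-3}{n-3}$
and that $\psi_r(n)$ is $P$-recursive for each $r$. Both statements were proved
by B\'ona \cite{B2,B1}. Mansour and Vainshtein \cite{MV} then found a recursion
that determines every $\Psi_r(x)$ from finitely many permutations, called kernel
permutations. Their method was later applied to other families, such as even
permutations \cite{Ma}. Fulmek \cite{Fu} treated $r\leqslant2$ by Dyck paths with
jumps, and Brignall, Huczynska and Vatter \cite{BHV} derived the algebraicity of
$\Psi_r(x)$ from a theorem on simple permutations; neither approach gives the
recursion. The proof in \cite{MV} works in a two-dimensional grid of cells. A
case analysis excludes some of the cells, and three further lemmas show that the
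remaining ones are linearly ordered and fix the relative position of their
contents.

In this note we prove the recursion in one dimension. Entries become arcs on a
line, and an occurrence becomes a pair of crossing arcs with a third arc under
both. Cells are replaced by the gaps between the ends of arcs. Gaps are ordered
from the start, and arcs in different gaps cannot interact, so a single lemma
gives the whole decomposition. No result of \cite{MV} or of any other paper is
used in this proof. In Section~4 the same picture settles Conjectures~1 and~2 of
\cite{MV}, for which we know of no earlier proofs.

The encoding by arcs is not new. It is the rule of earliest possible output from
the theory of stacks in parallel, due to Even and Itai \cite{EI} and Pratt
\cite{Pr}. The closest source is Albert and Bousquet-M\'elou
\cite[Sections~2 and~3]{AB}, who draw it with arcs and decompose along the
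component of the first arc, as is classical for chord diagrams (see \cite{FN}).
Kernels, and the use of their connectivity, come from \cite{MV}. What we add is
that the kernel decomposition is a decomposition of this classical kind.

\section{Preliminary results}

We begin with the definitions of \cite{MV}. The bipartite graph $G_\pi$ joins
each occurrence in $\pi\in S_n$, $n\geqslant1$, to its three entries. The entries
in the component of $n$ form the \emph{kernel} of $\pi$, and the permutation
order-isomorphic to the kernel is its \emph{shape}. The possible shapes, called
\emph{kernel permutations}, are the nonempty permutations $\rho$ with $G_\rho$
connected. For such a $\rho$, let $s(\rho)$ be its length, $c(\rho)$ its number
of occurrences, and $S(\rho)$ the set of permutations with kernel of shape $\rho$.

A new entry can be added to $\rho$ in any of $s(\rho)+1$ positions and at any of
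$s(\rho)$ levels below the maximum. Each such choice is a \emph{cell}. The cell
is \emph{feasible} if the new entry lies in no occurrence, that is, if the old
entries form the kernel of the resulting permutation. Since a permutation
determines its kernel, the number $f(\rho)$ of feasible cells is
\begin{equation}\label{f}
f(\rho)=|S(\rho)\cap S_{s(\rho)+1}|.
\end{equation}
We shall need nothing else about cells.

\begin{lemma}\label{size}
Every kernel permutation satisfies $s(\rho)\leqslant2c(\rho)+1$, with equality
only if $G_\rho$ is a tree.
\end{lemma}

\begin{proof}
The connected graph $G_\rho$ has $s(\rho)+c(\rho)$ vertices and $3c(\rho)$ edges,
so $3c(\rho)\geqslant s(\rho)+c(\rho)-1$, with equality only for a tree.
\end{proof}

A \emph{diagram} is a finite set of closed intervals of the line, called
\emph{arcs}, whose ends are all distinct; only the order of the ends matters. Two
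arcs \emph{cross} if they meet and neither contains the other. Their intersection
is then called an \emph{overlap}. A diagram is \emph{tight} if every overlap
contains an arc.

Label the arcs $n,n-1,\dots,1$ in the order of their left ends. Reading the
labels in the order of the right ends gives the \emph{permutation of the
diagram}. Arc $u$ lies inside arc $v$ exactly when $u<v$ and $u$ precedes $v$ in
this permutation. Therefore
\begin{quote}
\emph{an occurrence is a pair of crossing arcs together with an arc in their
overlap.}
\end{quote}
We call the latter the \emph{inner} arc of the occurrence, and the other two its
\emph{outer} arcs. The left and right ends of $v$ are written $v$ and $\bar v$.

\begin{lemma}\label{code}
Each permutation is the permutation of exactly one tight diagram.
\end{lemma}

\begin{proof}
Tightness is equivalent to the following condition: whenever a left end is
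immediately followed by a right end, the two belong to the same arc. Indeed, two
such ends of different arcs bound an overlap with no arc in it. Conversely, every
overlap runs from a left end to a right end, and so contains a left end
immediately followed by a right end.

A diagram of $\pi$ is a merge of the left ends $n,\dots,1$ with the right ends
$\overline{\pi(1)},\dots,\overline{\pi(n)}$ in which each $v$ precedes $\bar v$.
Let $\bar v$ be the next right end to be written. If $v$ is already written, the
condition forces us to write $\bar v$ at once. If not, it forces us to write the
unused left ends down to $v$, and then $\bar v$. This rule produces one diagram,
and that diagram satisfies the condition.
\end{proof}

The ends of a diagram with $s$ arcs cut the line into $2s+1$ open intervals. All
of them except the leftmost are called \emph{gaps}. A gap is \emph{free} if it
lies in no overlap; in particular, the last gap is free. For example, the tight
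diagram of $67382451$, with the kernel in boldface, is
\[
\mathbf{8}\;\;[\,7\,6\,\bar6\,\bar7\,]\;\;
\mathbf{5\,4\,3\,\bar3\,\bar8}\;\;[\,2\,\bar2\,]\;\;
\mathbf{\bar4}\;\;[\;\;]\;\;\mathbf{\bar5}\;\;[\,1\,\bar1\,].
\]
The brackets mark the four free gaps of the kernel, and all the other arcs lie
within them. The next lemma says that this always happens.

\begin{lemma}\label{fill}
Let $D$ be the tight diagram of a kernel permutation $\rho$. The tight diagrams
of the permutations in $S(\rho)$ are exactly those obtained by inserting a tight
diagram, possibly empty, into each free gap of $D$. After such an insertion, $D$
is the kernel, and each occurrence lies in $D$ or in one inserted diagram.
\end{lemma}

\begin{proof}
Make such an insertion, and call $D$ and the inserted diagrams \emph{pieces}.
Crossing arcs belong to the same piece, so the result is tight. Any arc in their
overlap belongs to that piece too, since an inserted arc contains no arc of
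another piece, and an overlap of $D$ contains no free gap. Thus each occurrence
lies in one piece. As $G_\rho$ is connected and the leftmost end belongs to $D$,
the kernel is $D$.

Conversely, take the tight diagram of $\pi\in S(\rho)\cap S_n$ and an arc $z$
outside the kernel. No occurrence contains both $z$ and a kernel arc. Hence $z$
lies in no overlap of kernel arcs and, by tightness, crosses no kernel arc.

Suppose that $z$ contains one arc of an occurrence in the kernel. Then it
contains the inner arc, so it meets both outer arcs and is nested with each of
them. It is not inside both, so it contains one. The other cannot contain $z$,
because the outer arcs cross. Thus $z$ contains all three arcs. By connectivity,
if $z$ contained any kernel arc it would contain all of them, including the arc
$n$, which starts to the left of $z$.

So $z$ neither crosses nor contains a kernel arc. It therefore lies in a single
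gap of the kernel, and this gap is free. Finally, an arc in an overlap of two
kernel arcs is a kernel arc, and an arc in an overlap of two arcs from one gap
lies in that gap. Hence the kernel and the content of each gap are tight, and the
kernel is $D$ by Lemma~\ref{code}.
\end{proof}

\section{Main Theorem and explicit results}

Write $K_t$ for the set of shapes of the kernels of permutations in $S_t$. The
following is Theorem~4 of \cite{MV}.

\begin{theorem}\label{main}
For every $r\geqslant1$,
\begin{equation}\label{rec}
\Psi_r(x)=\sum_{\rho\in K_{2r+1}}x^{s(\rho)}
\sum_{r_1+\dots+r_{f(\rho)}=r-c(\rho)}\ \prod_{j=1}^{f(\rho)}\Psi_{r_j}(x),
\end{equation}
the $r_j$ being nonnegative integers. For $r=0$ the right side equals
$\Psi_0(x)-1$.
\end{theorem}

\begin{proof}
Let the tight diagram of a kernel permutation $\rho$ have $g$ free gaps. By
Lemmas~\ref{code} and~\ref{fill}, $S(\rho)$ is in bijection with the $g$-tuples
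of arbitrary permutations. In passing from a tuple to its element of $S(\rho)$,
the total length grows by $s(\rho)$ and the total number of occurrences by
$c(\rho)$. Exactly $g$ tuples have total length $1$, so $g=f(\rho)$ by
\eqref{f}. The term of $\rho$ in \eqref{rec} is therefore the generating function
for the elements of $S(\rho)$ with $r$ occurrences.

Every nonempty permutation lies in exactly one $S(\rho)$, so it remains to check
that no nonzero term is omitted. Such a term has $c(\rho)\leqslant r$, and hence
$s(\rho)\leqslant2r+1$ by Lemma~\ref{size}. Inserting $2r+1-s(\rho)$ disjoint
arcs into the last gap shows that $\rho\in K_{2r+1}$.
\end{proof}

The diagram $1\,\bar1$ has two free gaps, so $\Psi_0=1+x\Psi_0^2$ and
$1-2x\Psi_0=\sqrt{1-4x}$. Every other kernel permutation has
$c(\rho)\geqslant1$. For $r\geqslant1$, then, $\Psi_r$ appears on the right of
\eqref{rec} only in the term $2x\Psi_0\Psi_r$, and \eqref{rec} expresses
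$\sqrt{1-4x}\,\Psi_r$ through $\Psi_0,\dots,\Psi_{r-1}$. For instance, the diagram
$3\,2\,1\,\bar1\,\bar3\,\bar2$ of $132$ has three free gaps, which gives B\'ona's
result in the form $\Psi_1=x^3\Psi_0^3/\sqrt{1-4x}$.

It is also stated in \cite{MV}, with the proof left to the reader, that $S_{2r}$
may be searched instead of $S_{2r+1}$, because only one contributing $\rho$ has
length $2r+1$. Theorem~\ref{main} does not depend on this, but we include a proof
for completeness.

\begin{proposition}
For $r\geqslant1$ there is exactly one kernel permutation with $c(\rho)=r$ and
$s(\rho)=2r+1$. Its tight diagram is
\[
(b_0)\,(b_1\,a_1\,\bar a_1\,\bar b_0)\,(b_2\,a_2\,\bar a_2\,\bar b_1)\cdots
(b_r\,a_r\,\bar a_r\,\bar b_{r-1})\,(\bar b_r),
\]
and its term in \eqref{rec} is $x^{2r+1}\Psi_0^{r+2}$.
\end{proposition}

\begin{proof}
This diagram is tight, its occurrences are the $r$ triples $\{a_i,b_{i-1},b_i\}$,
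and its free gaps are those following the $r+2$ groups in parentheses. So it has
the stated properties.

For any $\rho$ with these parameters, $G_\rho$ is a tree by Lemma~\ref{size}, so
two occurrences share at most one arc. Take an occurrence with inner arc $a$ and
outer arcs $b,b'$, where $b$ starts first. Then $a$ is the only arc in
$b\cap b'$. A fourth arc with an end in $b\cap b'$ would cross $b$ or $b'$ in a
smaller overlap. By tightness this overlap would contain $a$, and two occurrences
would share two arcs. Hence each occurrence forms a block $b'\,a\,\bar a\,\bar b$
of consecutive ends.

Distinct blocks are disjoint, as each consists of two left ends followed by two
right ends. So an inner arc lies in just one occurrence, and an outer arc in at
most two, one at each end. By connectivity the outer arcs form a chain
$b_0,\dots,b_r$ whose $i$th block contains $b_i$ and $\bar b_{i-1}$. Since $b_i$
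precedes $\bar b_i$, the blocks come in the displayed order, with $b_0$ before
them and $\bar b_r$ after them.
\end{proof}

For $r=1,2,3$ these permutations are $132$, $35142$ and $5736142$.

\section{Further results and open questions}

The following inequality is Conjecture~1 of \cite{MV}.

\begin{theorem}\label{c1}
If $\rho\ne1$ is a kernel permutation, then $f(\rho)\leqslant s(\rho)$.
\end{theorem}

\begin{proof}
We count the free gaps of the tight diagram $D$ of $\rho$. Two of them cannot be
covered by the same set of arcs. Otherwise a new arc with one end in each would
cross nothing and lie in no overlap. The enlarged diagram would be tight with
kernel $D$, contrary to Lemma~\ref{fill}.

In particular, at most one free gap is uncovered. The arcs covering any other
free gap are pairwise nested, so they are exactly the arcs containing the
smallest one, $u$. Thus $u$ determines the gap. Moreover, $u$ lies in no overlap,
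since the gap is free. As $\rho\ne1$, some arc of $D$ does lie in an overlap, and
so $f(\rho)\leqslant1+(s(\rho)-1)$.
\end{proof}

By a theorem of B\'ona \cite{B1}, in the form recorded in \cite[Section~4]{MV},
for each $r\geqslant1$ there are polynomials $P_r$ and $Q_r$ with
\[
\Psi_r(x)=P_r(x)+Q_r(x)(1-4x)^{-r+1/2}.
\]
Conjecture~2 of \cite{MV} concerns their coefficients.

\begin{theorem}
For every $r\geqslant1$, both $2P_r$ and $2Q_r$ belong to $\mathbb Z[x]$.
\end{theorem}

\begin{proof}
Put $y=x\Psi_0$ and $\delta=1-2y=\sqrt{1-4x}$, so that $x=y-y^2$. We show by
induction on $r\geqslant1$ that $\delta^{2r-1}\Psi_r\in\mathbb Z[y]$.

By \eqref{rec}, $\delta\Psi_r$ is a sum of products
$x^{s(\rho)}\prod_j\Psi_{r_j}$ with all $r_j<r$. Such a product has at most
$s(\rho)$ factors $\Psi_0$: for $\rho=1$ it has none, and for $\rho\ne1$ we use
Theorem~\ref{c1}. Each of these factors combines with one $x$ to give $y$. If $k$
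of the $r_j$ are positive, the induction hypothesis places the product in
$\delta^{-e}\mathbb Z[y]$, where $e=2(r-c(\rho))-k$. Either $c(\rho)\geqslant1$,
or $\rho=1$ and $k=2$. Hence $e\leqslant2r-2$, which completes the induction.

Since $y^2=y-x$ and $y=(1-\delta)/2$, we can write
$2\delta^{2r-1}\Psi_r=U+V\delta$ with $U,V\in\mathbb Z[x]$. As $\delta$ is not a
rational function, $2Q_r=U$ and $2P_r=V(1-4x)^{1-r}$. The last expression is a
power series with integer coefficients.
\end{proof}

To evaluate \eqref{rec} one still has to list the kernel permutations with at
most $r$ occurrences. It would be interesting to know whether their diagrams can
be counted according to $s$, $c$ and $f$ without being listed.

\end{document}
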